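\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Vol}{Vol}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\VV}{\mathcal{V}}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}
\title[]{A short proof of the $\epsilon$-regularity theorem for Perelman's reduced volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the $\epsilon$-regularity theorem of Cheng and Zhang for Perelman's reduced volume. The main step is an explicit lower bound for the Nash entropy in terms of the reduced volume at the same point and scale. The proof uses neither $\mathbb{F}$-limits nor pseudolocality theorems.
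\end{abstract}

\maketitle

\section{Introduction}

An $\epsilon$-regularity theorem turns the almost equality case of a monotonicity formula into a curvature bound. For the Ricci flow, Hein and Naber \cite{HN} proved such a theorem for Perelman's pointed entropy, under global lower bounds on the scalar curvature and the $\mu$-functional. Bamler \cite{Bam20a} removed these assumptions: if the Nash entropy $\NN_{x,t}(r^2)$ is close to $0$, then the curvature radius at $(x,t)$ is at least a small multiple of $r$.

For Perelman's reduced volume $\VV$, Yokota \cite{YT} obtained a gap theorem on ancient solutions, and Cheng and Zhang then proved the following result. The notation is explained in Section 2.1.

\begin{Theorem}[{\cite[Theorem 1.1]{CZ}}]\label{main}
For each $n$ there is an $\epsilon=\epsilon(n)>0$ such that the following holds. Suppose that $(M^n,g_t)_{t\in I}$ is a complete Ricci flow whose curvature is bounded on compact time intervals, that $x\in M$, and that $[t-2r^2,t]\subset I$, where $r>0$. Then
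\[
\VV_{x,t}(r^2)\ge 1-\epsilon\qquad\Longrightarrow\qquad r_{\Rm}(x,t)\ge r.
\]
\end{Theorem}

There are two difficulties. First, no estimate is available for the dependence of $\VV$ on its base point, so the usual point-picking fails. Second, the curvature has to be bounded all the way down to time $t-r^2$, although $\VV_{x,t}(r^2)$ sees nothing before that time. In \cite{CZ}, the first difficulty is handled by taking an $\mathbb{F}$-limit \cite{Bam20b}, proving local Lipschitz estimates for the reduced distance, and identifying the limit by means of the structure theory of \cite{Bam20c}. The second is handled by the backward pseudolocality theorem of \cite{Bam20c}.

We remove the first difficulty by an inequality that holds on every flow.

\begin{Theorem}\label{comparison}
Let the flow, $(x,t)$, and $r$ be as in Theorem \ref{main}, and let $0<a\le 1$. Then
\[
\VV_{x,t}(r^2)\ge e^{-a^2}\qquad\Longrightarrow\qquad \NN_{x,t}(r^2)\ge -5na.
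\]
\end{Theorem}

\begin{Remark}
On certain ancient solutions, the two quantities are known to determine each other in the limit of large scales; see \cite{Z17} and the references there. Theorem \ref{comparison} concerns a single finite scale.
\end{Remark}

With $r=1$ and $t=0$, the proof of Theorem \ref{main} has three steps.
\begin{enumerate}[(1)]
\item A variant of Perelman's monotonicity computation shows that the mean of the reduced distance is at least almost $n/2$. This gives Theorem \ref{comparison}. As in \cite{CZ}, we exploit the fact that the integrand of $\VV$ lies below the conjugate heat kernel and has almost the same mass.
\item Bamler's $\epsilon$-regularity theorem and the strong maximum principle show that the flow is almost flat until shortly before we reach time $-1$ going backward. This step is due to Bamler \cite{Bam20a}.
\item To get past time $-1$, we slide the base point of the Nash entropy backward in time at a fixed scale. This idea, and the inequality behind it, are due to He and Yan \cite{HY}, who combined them with an induction over scales to reprove backward pseudolocality. Here one integration suffices, because step (2) already controls the scalar curvature along the way.
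\end{enumerate}
All three steps are proved below. Besides classical facts, we use only the results on the Nash entropy listed in Section 2.3.

\section{Preliminaries}

\subsection{Definitions}
All flows are $n$-dimensional, connected, complete, and have bounded curvature on compact time intervals. We write $\Box=\partial_t-\Delta$ and $P_r(x,t)=B_{g_t}(x,r)\times[t-r^2,t]$. The curvature radius $r_{\Rm}(x,t)$ is the supremum of all $r>0$ such that $[t-r^2,t]\subset I$ and $|\Rm|\le r^{-2}$ on $P_r(x,t)$.

Fix a base point $(x,t)$. The reduced distance and the reduced volume are
\begin{gather*}
\ell(y,\tau)=\frac1{2\sqrt\tau}\inf_\gamma\int_0^\tau\sqrt\sigma\,\big(R_{g_{t-\sigma}}(\gamma(\sigma))+|\gamma'(\sigma)|^2_{g_{t-\sigma}}\big)\,d\sigma,\\
\VV_{x,t}(\tau)=\int_M(4\pi\tau)^{-\frac n2}e^{-\ell(\cdot,\tau)}\,dg_{t-\tau},
\end{gather*}
where $\gamma$ runs over curves from $x$ to $y$. With $s=t-\tau$, the conjugate heat kernel $K$ defines a probability measure $\nu_s$, a potential $f$, and the Nash entropy:
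\[
d\nu_s=K(x,t\,|\,\cdot,s)\,dg_s=(4\pi\tau)^{-\frac n2}e^{-f}\,dg_s,\qquad
\NN_{x,t}(\tau)=\int_M f\,d\nu_s-\frac n2 .
\]
If $[-2,0]\subset I$, then the maximum principle gives
\begin{equation}\label{scal}
R\ge-\frac{n}{2(t+2)}\qquad\text{for } t\in(-2,0].
\end{equation}

\subsection{Perelman's $\mathcal L$-geometry}

\begin{Theorem}[{\cite[\S7 and Corollary 9.5]{P1}, \cite{Ye}}]\label{Perelman}
We have $\VV_{x,t}\le1$ and $f\le\ell$. The function $\ell$ is locally Lipschitz, and
\begin{align}
2\tau\,\partial_\tau\ell&=\tau R-\tau|\nabla\ell|^2-\ell &&\text{almost everywhere},\label{HJ}\\
\tau\big(2\Delta\ell-|\nabla\ell|^2+R\big)+\ell&\le n &&\text{as distributions on each time-slice}.\label{Lap}
\end{align}
\end{Theorem}

Let $d$ be the distance from $x$, and let $\tau$ range over a compact subinterval of $(0,t-\inf I)$. Then $\ell\ge C^{-1}d^2-C$ and $|\ell|+|\nabla\ell|^2+|\partial_\tau\ell|\le C(1+d^2)$, where $C$ depends on the flow \cite[Chapter 7]{CCG}. Since volumes grow at most exponentially, we may differentiate integrals of $e^{-p\ell}$, $p\geq 1$, under the integral sign, and use $e^{-p\ell}$ as a test function in \eqref{Lap}.

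\subsection{Estimates for the Nash entropy}
The following results are stated in \cite{Bam20a} for closed manifolds. They hold in our setting by \cite[Appendix A]{Bam21}, which also records the Gaussian bounds that justify differentiation and integration by parts against $K$.

\begin{Theorem}[{\cite{HN}, \cite[\S5 and \S11]{Bam20a}}]\label{Nash}
Let $s=t-\tau\in I$, where $\tau>0$.
\begin{enumerate}[(a)]
\item We have $\NN_{x,t}(0+)=0$ and
\[
\frac{d}{d\tau}\NN_{x,t}(\tau)=\int_M\big(|\nabla f|^2+R\big)\,d\nu_s-\frac n{2\tau}\le0.
\]
\item Perelman's entropy formula, integrated twice, reads
\[
-\NN_{x,t}(\tau)=\int_0^\tau2\sigma\Big(1-\frac\sigma\tau\Big)\int_M\Big|\Ric+\nabla^2f-\frac{g}{2\sigma}\Big|^2d\nu_{t-\sigma}\,d\sigma.
\]
\item If $h\in C^1(M)\cap L^2(\nu_s)$ has mean $\bar h$, then $\int_M(h-\bar h)^2\,d\nu_s\le2\tau\int_M|\nabla h|^2\,d\nu_s$.
\item Fix $s$, and suppose that $R\ge-k$ at time $s$. Then $F(y,t)=-\NN_{y,t}(t-s)$ satisfies
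\[
|\nabla F|^2\le\frac n{2(t-s)}+k,\qquad 0\le\Box F\le\frac n{2(t-s)}.
\]
\end{enumerate}
\end{Theorem}

\begin{Theorem}[{\cite[Theorems 10.2 and 6.1]{Bam20a}}]\label{Bamler}
There are constants $\epsilon_0,c_0\in(0,1)$, depending only on $n$, such that the following hold whenever $[t-r^2,t]\subset I$.
\begin{enumerate}[(a)]
\item If $\NN_{x,t}(r^2)\ge-\epsilon_0$, then $r_{\Rm}(x,t)\ge\epsilon_0r$.
\item If $r_{\Rm}(x,t)\ge r$, then $\Vol_{g_t}B_{g_t}(x,r)\ge c_0\exp\big(\NN_{x,t}(r^2)\big)\,r^n$.
\end{enumerate}
\end{Theorem}

\section{From the reduced volume to the Nash entropy}

In this section we prove Theorem \ref{comparison}. We may assume that $t=0$ and $r=1$. By \eqref{scal} and the definition of $\ell$,
\begin{equation}\label{lower}
R\ge-\frac n2,\qquad \ell\ge-\frac n6\qquad\text{for } 0<\tau\le1.
\end{equation}
The next lemma is Perelman's computation with an exponent that moves with time, a device familiar from hypercontractivity \cite{Gr}. On $\mathbb R^n$ its left-hand side equals $(1+a)^{-n/2}$, so it is sharp to first order in $a$.

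\begin{Lemma}\label{moment}
For $0<a\le1$ we have
\[
\int_M(4\pi)^{-\frac n2}e^{-(1+a)\ell(\cdot,1)}\,dg_{-1}\le\exp\Big(-\frac{na}2+na^2\Big).
\]
\end{Lemma}

\begin{proof}
For $\tau\in(0,1]$, put $p=1+a\tau\in[1,2]$ and
\[
[\phi]=\int_M\phi\,(4\pi\tau)^{-\frac n2}e^{-p\ell}\,dg_{-\tau},\qquad U(\tau)=[1].
\]
The function $U$ is locally Lipschitz. By \eqref{HJ}, for almost every $\tau$,
\begin{align*}
\tau U'&=\Big[-\frac n2+\tau R-(p-1)\ell-p\tau\,\partial_\tau\ell\Big]\\
&=-\frac n2U+\Big(1-\frac p2\Big)[\tau R+\ell]+\frac p2\big[\tau|\nabla\ell|^2\big].
\end{align*}
Testing \eqref{Lap} with $e^{-p\ell}$ gives
\begin{equation}\label{tested}
[\tau R+\ell]+(2p-1)\big[\tau|\nabla\ell|^2\big]\le nU.
\end{equation}
Since $1-\frac p2\ge0$ and $\frac p2-(1-\frac p2)(2p-1)=(p-1)^2$, it follows that
\[
\tau U'\le-\frac n2(p-1)U+(p-1)^2\big[\tau|\nabla\ell|^2\big].
\]
By \eqref{lower} and \eqref{tested}, we also have $[\tau|\nabla\ell|^2]\le2nU$. Hence
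\[
(\log U)'\le-\frac{na}2+2na^2\tau.
\]
Finally, $U(\tau)\le e^{na\tau/6}\,\VV_{x,0}(\tau)\le e^{na\tau/6}$ by \eqref{lower}, so $\limsup_{\tau\to0}U\le1$. Integrating over $(0,1]$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{comparison}]
We work at $\tau=1$. Write $\VV=\VV_{x,0}(1)\ge e^{-a^2}$ and $\nu=\nu_{-1}$, and consider the probability measure
\[
d\mu=\VV^{-1}(4\pi)^{-\frac n2}e^{-\ell}\,dg_{-1}=w\,d\nu,\qquad w=\VV^{-1}e^{f-\ell}\le e^{a^2}.
\]
Jensen's inequality, used twice, and Lemma \ref{moment} give
\begin{gather*}
\int_M\ell\,d\mu\ge-\frac1a\log\int_Me^{-a\ell}\,d\mu\ge\frac n2-(n+1)a,\\
\int_M(\ell-f)\,d\mu\le\log\int_Me^{\ell-f}\,d\mu=-\log\VV\le a^2.
\end{gather*}
It remains to replace $\mu$ by $\nu$. Let $\bar f=\int_Mf\,d\nu$. By Theorem \ref{Nash}(a), (c) and \eqref{lower}, we have $\int_M(f-\bar f)^2\,d\nu\le2n$. Moreover, $\int_M(w-1)^2\,d\nu=\int_Mw\,d\mu-1\le e^{a^2}-1\le2a^2$. Therefore
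\[
\int_Mf\,d\mu-\bar f=\int_M(f-\bar f)(w-1)\,d\nu\le2\sqrt n\,a.
\]
Combining the three estimates, we obtain
\[
\NN_{x,0}(1)=\bar f-\frac n2\ge-(n+1)a-a^2-2\sqrt n\,a\ge-5na.\qedhere
\]
\end{proof}

\section{The proof of Theorem \ref{main}}

\subsection{Almost flatness after time $-1$}
The next proposition is essentially \cite[Theorem 10.3]{Bam20a}. We include its derivation from Section 2.3. The rigidity argument at the end goes back to \cite{HN}.

\begin{Proposition}\label{flat}
For every $\theta\in(0,1)$ there is a $\delta=\delta(n,\theta)>0$ such that, if $[-2,0]\subset I$ and $\NN_{x,0}(1)\ge-\delta$, then
\[
|\Rm|(y,t)\le\theta,\qquad\NN_{y,t}(t+1)\ge-\theta\qquad\text{for all }(y,t)\in B_{g_0}(x,1)\times[-1+\theta,0].
\]
\end{Proposition}

\begin{proof}
Consider flows $(M^i,g^i_t,x_i)$ on $[-2,0]$ with $\NN_{x_i,0}(1)\to0$, and put $F_i(y,t)=-\NN_{y,t}(t+1)\ge0$. It suffices to show that, along a subsequence, $F_i$ and $|\Rm_{g^i}|$ tend to $0$ uniformly on
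\[
Q_i=B_{g^i_0}(x_i,A)\times[-1+\sigma,0]
\]
for all $A<\infty$ and $\sigma\in(0,1)$.

We begin with $F_i$. Let $\rho=\epsilon_0\sqrt\sigma/2$, and suppose that $F_i(y_i,t_i)\to0$ at some points with $t_i\ge-1+\sigma$. For large $i$, Theorems \ref{Bamler}(a) and \ref{Nash}(d) give
\[
|\Rm_{g^i}|\le\rho^{-2},\qquad|\nabla F_i|\le C(n,\sigma),\qquad0\le\Box F_i\le C(n,\sigma)\qquad\text{on }P_\rho(y_i,t_i).
\]
Shift $t_i$ to $0$, and pull back by the exponential map at $y_i$ to a cylinder of radius $2c\rho$, with $c=c(n)$ small. By Shi's estimates \cite{Sh}, the metrics subconverge smoothly. The bounds on $\nabla F_i$ and $\Box F_i$ make the $F_i$ locally uniformly H\"older continuous in space-time. So they subconverge to a nonnegative weak supersolution of the heat equation, which vanishes at the center of the top of the cylinder. By the strong maximum principle it vanishes identically. Thus $F_i\to0$ uniformly on $P_{c\rho}(y_i,t_i)$. Every point of $Q_i$ is reached from $(x_i,0)$ in a number of such steps bounded in terms of $n,A,\sigma$: follow a minimizing $g^i_0$-geodesic, and then go backward in time. Hence $F_i\to0$ uniformly on $Q_i$.

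By Theorem \ref{Bamler} and Hamilton's compactness theorem \cite{Ham}, a subsequence of the pointed flows now converges smoothly to a complete flow $(M^\infty,g_t)_{t\in(-1,0]}$ with $|\Rm|\le\epsilon_0^{-2}(t+1)^{-1}$. We must show that it is flat. The conjugate heat kernels based at $(x_i,0)$ have unit mass, so they are locally bounded above for $-1<t<0$. They are locally bounded away from zero, since their potentials are at most the reduced distances, which the curvature bounds control. So they subconverge smoothly to a positive function $(4\pi\tau)^{-n/2}e^{-f}$, where $\tau=-t$. By Theorem \ref{Nash}(b),
\[
\Ric+\nabla^2f=\frac g{2\tau},\qquad\text{that is,}\qquad\partial_t\big(\tau^{-1}g\big)=\mathcal L_{\nabla f}\big(\tau^{-1}g\big).
\]
As $\nabla^2f$ is bounded on compact time intervals, $\nabla f$ grows at most linearly and generates diffeomorphisms. The metrics $\tau^{-1}g_t$ are therefore isometric to one another, and $\tau\sup_{M^\infty}|\Rm_{g_t}|$ is constant. Letting $\tau\to0$ shows that the constant is $0$.
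\end{proof}

\subsection{Moving the base point backward in time}
The following lemma and its proof are the Ricci flow case of an estimate of He and Yan \cite[\S2]{HY}.

\begin{Lemma}\label{slide}
Let $t\in I$ and $\tau>0$ satisfy $s=t-\tau>\inf I$, and suppose that $R\ge-k$ at time $s$. Then, with $y$ and $\tau$ held fixed,
\[
\partial_t\NN_{y,t}(\tau)\le\big(R(y,t)+k\big)^{\frac12}\Big(\frac n{2\tau}+k\Big)^{\frac12}+k.
\]
\end{Lemma}

\begin{proof}
Let $K$, $f$, and $\nu$ be based at $(y,t)$. Up to a function of $\tau$, the entropy $\NN_{y,t}(\tau)$ equals $-\int_MK\log K\,dg_s$. We apply $\partial_t+\partial_s$ to this integral. Since $\int_M\partial_tK\,dg_s=0$, and by Theorem \ref{Nash}(a),
\begin{equation}\label{dt}
\partial_t\NN_{y,t}(\tau)=\int_Mf\,\partial_tK\,dg_s-\int_M|\nabla f|^2\,d\nu_s-\int_MR\,d\nu_s,
\end{equation}
where $\partial_tK$ is taken with $s$ fixed. For $\varphi\in C_c^\infty(M)$, let $h$ be the bounded solution of $\Box h=0$ with $h(\cdot,s)=\varphi$. Along the Ricci flow,
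\[
\Box\Delta h=2\langle\Ric,\nabla^2h\rangle,\qquad\Box R=2|\Ric|^2,\qquad\Box|\nabla h|^2=-2|\nabla^2h|^2.
\]
Integrating these identities against $\nu$ over $[s,t]$, we get
\begin{align*}
\int_M\varphi\,\partial_tK\,dg_s-\int_M\langle\nabla\varphi,\nabla f\rangle\,d\nu_s
&=\Delta h(y,t)-\int_M\Delta\varphi\,d\nu_s\\
&=2\int_s^t\!\int_M\langle\Ric,\nabla^2h\rangle\,d\nu_{t'}\,dt'\\
&\le\big(R(y,t)+k\big)^{\frac12}\Big(\int_M|\nabla\varphi|^2\,d\nu_s\Big)^{\frac12},
\end{align*}
by the Cauchy--Schwarz inequality. Letting $\varphi$ run through cutoffs of $f(\cdot,s)$, we obtain the same bound for $\varphi=f$. Since $\int_M|\nabla f|^2\,d\nu_s\le\frac n{2\tau}+k$ by Theorem \ref{Nash}(a), the lemma follows from \eqref{dt}.
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $t=0$ and $r=1$. Let $0<\theta<\eta\le\frac12$ be dimensional constants, to be fixed below, first $\eta$ and then $\theta$. By Theorem \ref{comparison}, we can choose $\epsilon=\epsilon(n,\theta)>0$ so that $\VV_{x,0}(1)\ge1-\epsilon$ implies the hypothesis of Proposition \ref{flat}. Fix $y\in B_{g_0}(x,1)$. Then
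\begin{equation}\label{known}
|\Rm|(y,t)\le\theta\quad\text{for }t\in[-1+\theta,0],\qquad\NN_{y,-1+\eta}(\eta)\ge-\theta.
\end{equation}
It remains to show that $|\Rm|(y,t)\le1$ for $t\in[-1,-1+\theta]$.

By \eqref{scal}, we have $R\ge-n$ on $M\times[-\frac32,0]$. So Lemma \ref{slide} and \eqref{known} give $\partial_t\NN_{y,t}(\eta)\le C_1(n)\eta^{-1/2}$ for $t\in[-1+\theta,-1+\eta]$. Integrating,
\[
\NN_{y,-1+\theta}(\eta)\ge-\theta-C_1\sqrt\eta.
\]
Fix $\eta$ with $C_1\sqrt\eta\le\epsilon_0/2$, put $\rho=\epsilon_0\sqrt\eta$, and require $\theta\le\rho^2/4$. Then $\theta\le\epsilon_0/2$, and Theorem \ref{Bamler}(a) yields
\[
r_{\Rm}(y,-1+\theta)\ge\rho.
\]
This radius does not depend on $\theta$. By Shi's local estimates and the evolution equation of the curvature, $\big|\partial_t|\Rm|^2\big|\le C_2(n)\rho^{-6}$ on $\{y\}\times[-1,-1+\theta]$. On this segment, \eqref{known} therefore gives
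\[
|\Rm|^2\le\theta^2+C_2\rho^{-6}\theta\le1,
\]
once $\theta=\theta(n)$ is small enough. Hence $|\Rm|\le1$ on $P_1(x,0)$, and $r_{\Rm}(x,0)\ge1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bam20a} R.~H. Bamler, \emph{Entropy and heat kernel bounds on a Ricci flow background}, arXiv:2008.07093.

\bibitem{Bam20b} R.~H. Bamler, \emph{Compactness theory of the space of super Ricci flows}, Invent. Math. \textbf{233} (2023), 1121--1277.

\bibitem{Bam20c} R.~H. Bamler, \emph{Structure theory of non-collapsed limits of Ricci flows}, arXiv:2009.03243.

\bibitem{Bam21} R.~H. Bamler, \emph{On the fundamental group of non-collapsed ancient Ricci flows}, arXiv:2110.02254.

\bibitem{CZ} L. Cheng and Y. Zhang, \emph{An $\epsilon$-regularity theorem for Perelman's reduced volume}, arXiv:2502.15219.

\bibitem{CCG} B. Chow et al., \emph{The Ricci flow: techniques and applications. Part I}, Math. Surveys Monogr. \textbf{135}, Amer. Math. Soc., 2007.

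\bibitem{Gr} L. Gross, \emph{Logarithmic Sobolev inequalities}, Amer. J. Math. \textbf{97} (1975), 1061--1083.

\bibitem{Ham} R.~S. Hamilton, \emph{A compactness property for solutions of the Ricci flow}, Amer. J. Math. \textbf{117} (1995), 545--572.

\bibitem{HY} W. He and L. Yan, \emph{Backward pseudolocality of $G_2$-Laplacian flow}, arXiv:2610.38418.

\bibitem{HN} H.-J. Hein and A. Naber, \emph{New logarithmic Sobolev inequalities and an $\epsilon$-regularity theorem for the Ricci flow}, Comm. Pure Appl. Math. \textbf{67} (2014), 1543--1561.

\bibitem{P1} G. Perelman, \emph{The entropy formula for the Ricci flow and its geometric applications}, arXiv:math/0211159.

\bibitem{Sh} W.-X. Shi, \emph{Deforming the metric on complete Riemannian manifolds}, J. Differential Geom. \textbf{30} (1989), 223--301.

\bibitem{Ye} R. Ye, \emph{On the $l$-function and the reduced volume of Perelman I}, Trans. Amer. Math. Soc. \textbf{360} (2008), 507--531.

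\bibitem{YT} T. Yokota, \emph{Perelman's reduced volume and a gap theorem for the Ricci flow}, Comm. Anal. Geom. \textbf{17} (2009), 227--263.

\bibitem{Z17} Y. Zhang, \emph{On equivalence between noncollapsing and bounded entropy for ancient solutions to the Ricci flow}, arXiv:1705.07240.

\end{thebibliography}

\end{document}
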